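\documentclass[a4paper,notitlepage,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\Po}{\mathcal{P}^{\circ}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The positivity threshold of an indefinite sublinear Neumann problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $-\Delta u=a(x)u^{q}$, $0<q<1$, with Neumann boundary conditions in a smooth bounded domain $\Omega$, where $a\in L^{r}(\Omega)$, $r>N$, changes sign and has negative mean. Kaufmann, Ramos Quoirin and Umezu proved that a solution positive on $\Ob$ exists for $q$ close to $1$, and conjectured that it never exists for all $q\in(0,1)$. We prove this conjecture. More precisely, the solution exists exactly for $q_{*}<q<1$, where
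\[
c\,\frac{|\int_{\Omega}a|}{\|a\|_{L^{p}}}\leq q_{*}\leq\frac{\omega}{1+\omega},\qquad 1<p\leq r.
\]
Here $c=c(\Omega,p)>0$, and $\omega$ is the oscillation of the logarithm of the principal eigenfunction. The upper bound is optimal in every domain and for every value of $\omega$. The lower bound has the optimal order and fails for $p=1$. We also obtain pointwise bounds along the whole branch, its limit as $q\to q_{*}^{+}$, and the exact asymptotics of $q_{*}$ as $\int_{\Omega}a\to0^{-}$. If $a$ changes sign in a nondegenerate way, every nonnegative solution vanishes on an open set as soon as $q<q_{*}$. This last property is false for general smooth weights.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\mathbb{R}^{N}$, $N\geq1$, be a smooth bounded domain. We study the range of exponents $q\in(0,1)$ for which the problem
\[
\left\{
\begin{array}{lll}
-\Delta u=a(x)u^{q} & \mathrm{in} & \Omega,\\
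\frac{\partial u}{\partial\nu}=0 & \mathrm{on} & \partial\Omega
\end{array}
\right. \leqno{(P_{a,q})}
\]
has a positive solution. Here $\nu$ is the outer unit normal, and the weight $a\in L^{r}(\Omega)$, $N<r<\infty$, is subject to
\[
a\text{ changes sign and }\int_{\Omega}a<0. \leqno{(H_0)}
\]
Solutions are sought in $X:=\{u\in W^{2,r}(\Omega):\partial_{\nu}u=0\text{ on }\partial\Omega\}\subset\mathcal{C}^{1}(\Ob)$, and they are called \textit{positive} if $u>0$ in $\Omega$. We write $a^{\pm}:=\max(\pm a,0)$, $\|\cdot\|_{p}:=\|\cdot\|_{L^{p}(\Omega)}$, and
\begin{gather*}
\Po:=\{u\in\mathcal{C}^{1}(\Ob):u>0\text{ on }\Ob\},\\
\I_{a}:=\{q\in(0,1):(P_{a,q})\text{ has a solution in }\Po\}.
\end{gather*}

For H\"older continuous weights, Bandle, Pozio and Tesei \cite{BPT} showed that $(H_0)$ yields a nontrivial nonnegative solution, and that at most one solution lies in $\Po$. Nonnegative solutions may vanish on large sets, so this leaves open whether $\I_{a}$ is empty. Kaufmann, Ramos Quoirin and Umezu proved that it is not, first under a condition on the set where $a>0$ \cite{K1}, and then in general \cite{K2}.

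To state their result, recall that under $(H_0)$ the Neumann problem for $-\Delta\phi=\mu a(x)\phi$ has exactly one positive eigenvalue $\mu_{1}=\mu_{1}(a)$ with an eigenfunction $\phi_{1}\in\Po$, and that this eigenvalue is simple. We normalize by $\|\phi_{1}\|_{2}=1$. A solution $u\in\Po$ is \textit{asymptotically stable} if the first Neumann eigenvalue of $-\Delta-qa(x)u^{q-1}$ is positive.

\setcounter{theorem}{-1}
\begin{theorem}[{\cite[Theorem 1.1]{K2}}]\label{t0}
Under $(H_0)$ there is $q_{0}(a)\in(0,1)$ such that $(q_{0}(a),1)\subseteq\I_{a}$. For these $q$, the solution $u_{q}\in\Po$ is unique and asymptotically stable. Moreover, $\mu_{1}^{1/(1-q)}u_{q}$ converges in $\mathcal{C}^{1}(\Ob)$ to an explicit positive multiple of $\phi_{1}$ as $q\to1^{-}$.
\end{theorem}

Theorem \ref{t0} is proved by bifurcation from $q=1$, and it gives no estimate of $q_{0}(a)$. It is also shown in \cite{K2} that $\I_{a}$ is an interval, which can be arbitrarily short or arbitrarily close to $(0,1)$. Explicit sufficient conditions for positivity are given there for radial weights in a ball. In \cite[Remark 4.4]{K2} the authors conjecture that $\I_{a}=(0,1)$ never occurs. We refer to the survey \cite{K3} for subsequent developments and to \cite{K4} for the $p$-Laplacian, where positivity is again obtained by a limiting argument. We are not aware of a proof of the conjecture.

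Our aim is to replace Theorem \ref{t0} by a result on the whole of $\I_{a}$, with bounds on both sides for its left endpoint. Set
\[
\omega(a):=\log\frac{\max_{\Ob}\phi_{1}}{\min_{\Ob}\phi_{1}}
\qquad\text{and}\qquad
\theta_{p}(a):=\frac{|\int_{\Omega}a|}{|\Omega|^{1-1/p}\|a\|_{p}}\in(0,1).
\]

\begin{theorem}\label{t1}
Assume $(H_0)$ and let $1<p\leq r$. Then $\I_{a}=(q_{*},1)$, where $q_{*}=q_{*}(a)$ satisfies
\begin{equation}\label{main}
c_{p}\,\theta_{p}(a)\leq q_{*}\leq\frac{\omega(a)}{1+\omega(a)}.
\end{equation}
The constant $c_{p}>0$ depends only on $\Omega$ and $p$. If $\Omega$ is convex, one can take $c_{2}=1/7$ in every dimension. For every $q\in\I_{a}$, the solution $u_{q}\in\Po$ is unique and asymptotically stable. In addition:
\begin{enumerate}
\item For every $q\in\I_{a}$ we have, on $\Ob$,
\[
q+(1-q)\log\frac{\phi_{1}}{\max\phi_{1}}\leq\mu_{1}u_{q}^{1-q}\leq q+(1-q)\log\frac{\phi_{1}}{\min\phi_{1}}.
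\]
\item On $\I_{a}$, the function $q^{-1}\min u_{q}^{1-q}$ is nondecreasing and $q^{-1}\max u_{q}^{1-q}$ is nonincreasing. Both tend to $1/\mu_{1}$ as $q\to1^{-}$.
\item As $q\to q_{*}^{+}$, $u_{q}$ converges in $W^{2,r}(\Omega)$ to a nontrivial nonnegative solution $u_{*}$ of $(P_{a,q_{*}})$. The set $Z:=\{x\in\Ob:u_{*}(x)=0\}$ is nonempty, and $a=0$ a.e.\ in $Z$.
\end{enumerate}
\end{theorem}

The first inequality in \eqref{main} settles the conjecture.

\begin{corollary}\label{cor}
There is no $a\in L^{r}(\Omega)\setminus\{0\}$ such that $\I_{a}=(0,1)$.
\end{corollary}

\begin{remark}
The new assertions in Theorem \ref{t1} are \eqref{main} and (i)--(iii). For uniqueness, stability and the interval structure of $\I_{a}$, see \cite{BPT,BH,K2,K3}. Their short proofs are included for completeness.
\end{remark}

Next we show in which sense \eqref{main} cannot be improved.

\begin{theorem}\label{t2}
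The following assertions hold in every smooth bounded domain.
\begin{enumerate}
\item For every $\omega>0$,
\[
\sup\left\{q_{*}(a):a\in\mathcal{C}^{\infty}(\Ob)\text{ satisfies }(H_0)\text{ and }\omega(a)=\omega\right\}=\frac{\omega}{1+\omega}.
\]
\item Let $a_{n}$ satisfy $(H_0)$ and $a_{n}\to a_{0}$ in $L^{r}(\Omega)$, where $a_{0}\not\equiv0$ and $\int_{\Omega}a_{0}=0$. Let $w\in X$ solve $-\Delta w=a_{0}$ with $\min_{\Ob}w=0$. Then
\[
\lim_{n\to\infty}\frac{q_{*}(a_{n})}{|\int_{\Omega}a_{n}|}=\frac{1}{J},
\qquad\text{where}\quad J:=\int_{\{w>0\}}\frac{|\nabla w|^{2}}{w}\in(0,\infty).
\]
\item There are $a_{n}\in\mathcal{C}^{\infty}(\Ob)$ satisfying $(H_0)$ with $q_{*}(a_{n})\to0$ and $\theta_{1}(a_{n})\to1$.
\end{enumerate}
\end{theorem}

\begin{remark}
By (i), the right-hand side of \eqref{main} is the best possible function of $\omega(a)$. By (ii) and (iii), the linear dependence on $\theta_{p}(a)$ and the restriction $p>1$ are optimal on the left-hand side. We do not determine the best constant $c_{p}$. Assertion (ii) sharpens \cite[Proposition 2.3]{K2}, which gives $q_{*}(a_{0}-\eps)\to0$ as $\eps\to0^{+}$.
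\end{remark}

Our last result describes what happens below $q_{*}$. The \textit{dead core} of a nonnegative solution is its zero set in $\Omega$. In \cite[Theorem 1.10]{K2}, dead cores are produced by making $a^{-}$ large. Here the weight is fixed and only $q$ varies.

Let $\Omega_{+}$ be the largest open subset of $\Omega$ in which $a>0$ a.e. We shall use the condition
\[
\left\{
\begin{array}{l}
a\in L^{\infty}(\Omega);\\
\text{each point of }\partial\Omega_{+}\text{ lies on the boundary of a ball contained in }\Omega_{+};\\
\text{near each point of }\Ob\setminus\overline{\Omega_{+}}\text{, }a\text{ is bounded above by a negative constant.}
\end{array}
\right. \leqno{(H_{\pm})}
\]
It holds, for instance, if $a\in\mathcal{C}^{2}(\Ob)$, $a\neq0$ on $\partial\Omega$, and $\nabla a\neq0$ wherever $a=0$. It also holds for $a=\sigma\chi_{D}-\chi_{\Omega\setminus D}$, with $\sigma>0$ and $D\Subset\Omega$ smooth.

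\begin{theorem}\label{t3}\strut
\begin{enumerate}
\item Assume $(H_0)$, $1<p\leq r$ and $0<q<c_{p}\theta_{p}(a)$. Then every nonnegative solution $u$ of $(P_{a,q})$ has a dead core of positive measure. In fact,
\[
\int_{\{u=0\}}a^{-}\geq\Big(1-\frac{q}{c_{p}\theta_{p}(a)}\Big)\Big|\int_{\Omega}a\Big|.
\]
\item Assume $(H_0)$ and $(H_{\pm})$. Then $u_{*}>0$ a.e.\ in $\Omega$, whereas for $0<q<q_{*}$ every nonnegative solution of $(P_{a,q})$ vanishes on a nonempty open set. Hence $(P_{a,q})$ has a solution which is positive a.e.\ if and only if $q\geq q_{*}$.
\item Let $\Omega=(0,1)$ and $0<q_{1}<q_{2}<1$. There is $a\in\mathcal{C}^{\infty}(\Ob)$ satisfying $(H_0)$ such that $q_{*}(a)\geq q_{2}$, and yet $(P_{a,q})$ has a positive solution for every $q\in[q_{1},1)$. Thus $(H_{\pm})$ cannot be omitted in (ii).
\end{enumerate}
\end{theorem}

We work throughout with $v=u^{1-q}/(1-q)$, the variable used for uniqueness in \cite{BPT}. The upper bound in \eqref{main} comes from comparing $v$ with translates of $\mu_{1}^{-1}\log\phi_{1}$. Comparisons of powers of $u$ with solutions of linear problems appear, under Dirichlet conditions, in \cite{HMV,GV}. The lower bound rests on an inequality of Lions and Villani \cite{LV} for square roots. It allows us to absorb the singular term in the equation for $v$, however small $\min v$ may be.

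Section 2 contains the comparison principle and the a priori estimates. Theorem \ref{t1} and Corollary \ref{cor} are proved in Section 3, Theorem \ref{t2} in Section 4, and Theorem \ref{t3} in Section 5.

\section{Comparison principle and a priori estimates}

With $q\in(0,1)$ we always associate
\[
\beta:=\frac{q}{1-q},\qquad\alpha:=\frac{2}{1-q},\qquad T_{q}u:=\frac{u^{1-q}}{1-q},
\]
and likewise $\beta_{*},\alpha_{*}$ with $q_{*}$, and so on. For $v>0$ we put
\[
G(v):=\frac{|\nabla v|^{2}}{v},\qquad\cL_{\beta}v:=\Delta v+\beta G(v).
\]
If $v=T_{q}u$, then $\cL_{\beta}v=u^{-q}\Delta u$ wherever $u>0$. So $u\in\Po$ solves $(P_{a,q})$ if and only if $v\in X\cap\Po$ and $\cL_{\beta}v+a=0$. In that case
\begin{equation}\label{id}
-\int_{\Omega}a=\beta\int_{\Omega}G(v)\qquad\text{and}\qquad\int_{\Omega}au^{q}=0.
\end{equation}

Let $D$ be relatively open in $\Ob$. We call $v$ \textit{admissible in} $D$ if $v>0$ in $D$, $v$ is of class $W^{2,r}$ near each point of $D$ (up to $\partial\Omega$), and $\partial_{\nu}v=0$ on $D\cap\partial\Omega$. We use the following terminology.
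\begin{itemize}
\item A \textit{$\beta$-subsolution} is a function $0\leq v\in\mathcal{C}(\Ob)$ which is admissible in $\{v>0\}$ and satisfies $\cL_{\beta}v+a\geq0$ a.e.\ in this set.
\item A \textit{$\beta$-supersolution} is a function $v\in X\cap\Po$ with $\cL_{\beta}v+a\leq0$ a.e.\ in $\Omega$.
\end{itemize}
A $\beta$-subsolution is a $\beta'$-subsolution for all $\beta'\geq\beta$. If $u$ is any nonnegative solution of $(P_{a,q})$, then $T_{q}u$ is a $\beta$-subsolution. The strong maximum principle and Hopf's lemma will be used in their $W^{2,r}$ form, see \cite[Chapter 9]{GT}.

\begin{lemma}\label{lcomp}\strut
\begin{enumerate}
\item Let $v_{1}\leq v_{2}$ be admissible in $D$, with $\cL_{\beta}v_{2}\leq\cL_{\beta}v_{1}$. Then $\{x\in D:v_{1}=v_{2}\}$ is relatively open in $\Ob$.
\item Let $a\not\equiv0$. If $\underline{v}$ is a $\beta$-subsolution and $\overline{v}$ is a $\beta$-supersolution, then $\underline{v}\leq\overline{v}$.
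\end{enumerate}
\end{lemma}

\begin{proof}
(i) The function $z:=v_{2}-v_{1}\geq0$ satisfies
\[
\Delta z+\beta\frac{\nabla(v_{1}+v_{2})}{v_{2}}\cdot\nabla z-\beta\frac{|\nabla v_{1}|^{2}}{v_{1}v_{2}}z=\cL_{\beta}v_{2}-\cL_{\beta}v_{1}\leq0.
\]
The coefficients are locally bounded in $D$, and $\partial_{\nu}z=0$ on $D\cap\partial\Omega$. By the strong maximum principle and Hopf's lemma, $z$ vanishes near each of its zeros.

(ii) Suppose $t:=\max(\underline{v}-\overline{v})>0$. In $\{\underline{v}>0\}$ we have
\[
\cL_{\beta}(\overline{v}+t)\leq\cL_{\beta}\overline{v}\leq-a\leq\cL_{\beta}\underline{v}.
\]
The nonempty closed set $\{\underline{v}=\overline{v}+t\}$ lies in $\{\underline{v}>0\}$. By (i) it is open, so it equals $\Ob$. All the inequalities above are then equalities. The first one gives $\nabla\overline{v}\equiv0$, and the second one gives $a\equiv0$, a contradiction.
\end{proof}

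Assume now $(H_0)$. If $v=\mu_{1}^{-1}\log\phi_{1}+\text{const}$, then $\Delta v+\mu_{1}|\nabla v|^{2}+a=0$. Hence
\[
\cL_{\beta}v+a=\Big(\frac{\beta}{v}-\mu_{1}\Big)|\nabla v|^{2}\quad\text{in }\{v>0\}.
\]
It follows that, for every $\beta>0$,
\begin{equation}\label{bar}
\underline{v}_{\beta}:=\frac{1}{\mu_{1}}\Big(\beta+\log\frac{\phi_{1}}{\max\phi_{1}}\Big)^{+}
\quad\text{and}\quad
\overline{v}_{\beta}:=\frac{1}{\mu_{1}}\Big(\beta+\log\frac{\phi_{1}}{\min\phi_{1}}\Big)
\end{equation}
are a $\beta$-subsolution and a $\beta$-supersolution, respectively.

\begin{lemma}\label{lex}
Assume $(H_0)$. Let $\underline{v}$ be a $\beta$-subsolution such that $\underline{v}>0$ in $\Omega$ and $\underline{u}:=T_{q}^{-1}\underline{v}\in X$. Then $(P_{a,q})$ has a solution $u\geq\underline{u}$. In particular, $q\in\I_{a}$ if there is a $\beta$-subsolution in $\Po$.
\end{lemma}

\begin{proof}
Put $\overline{u}:=T_{q}^{-1}\overline{v}_{\beta}$. Then $-\Delta\underline{u}\leq a\underline{u}^{q}$ and $-\Delta\overline{u}\geq a\overline{u}^{q}$, and $\underline{u}\leq\overline{u}$ by Lemma \ref{lcomp}. Let $\Pi u:=\max(\underline{u},\min(u,\overline{u}))$. Schauder's fixed point theorem in $\mathcal{C}(\Ob)$ gives $u\in X$ with $-\Delta u+u=a(\Pi u)^{q}+\Pi u$. Testing with $(u-\overline{u})^{+}$ and $(\underline{u}-u)^{+}$ shows that $\Pi u=u$.
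\end{proof}

\subsection{Integral estimates}

Let $1<p\leq r$. By the $L^{p}$ theory of the Neumann problem, there is $M_{p}=M_{p}(\Omega)$ with $\|D^{2}v\|_{p}\leq M_{p}\|\Delta v\|_{p}$ for $v\in X$, where $|D^{2}v|$ is the Frobenius norm. If $\Omega$ is convex, one can take $M_{2}=1$. See \cite[Chapters 2 and 3]{Gr} for both facts. We define
\[
K_{p}:=\frac{1}{p-1}+2M_{p},\qquad c_{p}:=\frac{1}{2K_{p}+1},
\]
so that $c_{2}=1/7$ in the convex case. The next lemma is a version, for the Neumann condition and for sublevel sets, of the inequality in \cite{LV}.

\begin{lemma}\label{lLV}
Let $v\in X\cap\Po$, $t>0$ and $E:=\{x\in\Omega:v(x)<t\}$. Then
\[
\|G(v)\|_{L^{p}(E)}\leq\frac{1}{p-1}\|\Delta v\|_{L^{p}(E)}+2\|D^{2}v\|_{L^{p}(E)}.
\]
In particular, $\|G(v)\|_{p}\leq K_{p}\|\Delta v\|_{p}$.
\end{lemma}

\begin{proof}
Write $G=G(v)$. The map $\xi\mapsto|\xi|^{2p-2}\xi$ is of class $\mathcal{C}^{1}$. Hence the field $Y:=G^{p-1}\nabla v=v^{1-p}|\nabla v|^{2p-2}\nabla v$ belongs to $W^{1,r}(\Omega)$. It satisfies $Y\cdot\nu=0$ on $\partial\Omega$ and
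\[
\operatorname{div}Y\leq G^{p-1}\big(|\Delta v|+2(p-1)|D^{2}v|\big)-(p-1)G^{p}.
\]
If $\eta\geq0$ is smooth and nonincreasing, then
\[
\int_{\Omega}\eta(v)\operatorname{div}Y=-\int_{\Omega}\eta'(v)G^{p-1}|\nabla v|^{2}\geq0.
\]
Letting $\eta$ increase to $\chi_{(-\infty,t)}$, we get
\[
(p-1)\int_{E}G^{p}\leq\int_{E}G^{p-1}\big(|\Delta v|+2(p-1)|D^{2}v|\big).
\]
Since $G$ is bounded, H\"older's inequality concludes the proof.
\end{proof}

\begin{proposition}\label{pint}
Let $b\in L^{r}(\Omega)$ and let $u\in\Po$ solve $(P_{b,q})$. Then
\begin{equation}\label{eint}
-\int_{\Omega}b\leq\frac{q}{c_{p}}|\Omega|^{1-1/p}\|b\|_{p}.
\end{equation}
If $q<c_{p}$, then also $\|G(T_{q}u)\|_{p}\leq2K_{p}\|b\|_{p}$.
\end{proposition}

\begin{proof}
For $q\geq c_{p}$, \eqref{eint} follows from H\"older's inequality. Let $q<c_{p}$, which means that $K_{p}\beta<1/2$, and let $v:=T_{q}u$. Since $\Delta v=-b-\beta G(v)$, Lemma \ref{lLV} gives
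\[
\|G(v)\|_{p}\leq\frac{K_{p}}{1-K_{p}\beta}\|b\|_{p}\leq2K_{p}\|b\|_{p}.
\]
By \eqref{id}, $-\int_{\Omega}b\leq\beta|\Omega|^{1-1/p}\|G(v)\|_{p}$. It remains to note that
\[
\frac{K_{p}\beta}{1-K_{p}\beta}=\frac{K_{p}q}{1-(K_{p}+1)q}\leq(2K_{p}+1)q.\qedhere
\]
\end{proof}

\subsection{Local estimates}

If $-\Delta u=au^{q}$, then $U(y):=\rho^{-\alpha}u(x_{0}+\rho y)$ satisfies $-\Delta U=a(x_{0}+\rho y)U^{q}$. The next two lemmas adapt to rough weights the growth estimates associated with this scaling, which are classical for constant weights \cite{AP,FP}.

\begin{lemma}\label{lgr}
Let $u$ be a nonnegative solution of $(P_{a,q})$ vanishing at $x_{0}\in\Ob$. If $\rho^{-N}\int_{\Omega\cap B_{\rho}(x_{0})}|a|^{r}$ is bounded as $\rho\to0$, then $u(x)\leq C|x-x_{0}|^{\alpha}$ near $x_{0}$.
\end{lemma}

\begin{proof}
We use Harnack's inequality \cite{St}: a nonnegative weak solution of $-\operatorname{div}(A\nabla z)=Vz$ in $B_{2}$ satisfies $\sup_{B_{1}}z\leq C\inf_{B_{1}}z$. Here $C$ depends only on $N$, $r$, the ellipticity constants of the bounded measurable matrix $A$, and a bound for $\|V\|_{L^{r}(B_{2})}$.

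The function $z:=u+\rho^{\alpha}$ solves $-\Delta z=Vz$ with $|V|\leq|a|z^{q-1}\leq\rho^{-2}|a|$. After the dilation $x=x_{0}+\rho y$, the potential is bounded in $L^{r}$ independently of small $\rho$. Hence $\sup_{\Omega\cap B_{\rho}(x_{0})}z\leq Cz(x_{0})=C\rho^{\alpha}$. If $x_{0}\in\partial\Omega$, one first flattens the boundary and reflects $z$ evenly. As $\partial_{\nu}z=0$, this gives a weak solution of an equation of the above type in a full ball.
\end{proof}

\begin{lemma}\label{ldc}
Let $m>0$ and $\overline{q}\in(0,1)$. There are $\eps_{0}=\eps_{0}(N,m,\overline{q})>0$ and $C_{0}=C_{0}(N,r)$ with the following property. If $0<q\leq\overline{q}$, $b\in L^{r}(B_{1})$, and $U\in W^{2,r}(B_{1})$ satisfies $-\Delta U=bU^{q}$ and $0\leq U\leq\eps_{0}$, then
\[
U\leq C_{0}\|(b+m)^{+}\|_{L^{r}(B_{1})}\quad\text{in }B_{1/2}.
\]
\end{lemma}

\begin{proof}
Take $\eps_{0}\leq1$ with $4\overline{\alpha}(\overline{\alpha}+N)\eps_{0}^{1-\overline{q}}\leq m$. As in \cite[Section 5]{K2}, consider $z(y):=\eps_{0}((2|y|-1)^{+})^{\alpha}$. Since $\alpha q=\alpha-2$,
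\[
\Delta z\leq4\alpha(\alpha+N)\eps_{0}^{1-q}z^{q}\leq mz^{q}\quad\text{in }B_{1}.
\]
Let $h$ solve $-\Delta h=(b+m)^{+}$ in $B_{1}$, $h=0$ on $\partial B_{1}$. Then $0\leq h\leq C_{0}\|(b+m)^{+}\|_{L^{r}(B_{1})}$. In the set $\{U>z+h\}$,
\[
\Delta U=mU^{q}-(b+m)U^{q}\geq mz^{q}-(b+m)^{+}\geq\Delta(z+h).
\]
As $U\leq z+h$ on $\partial B_{1}$, the weak maximum principle shows that this set is empty. Finally, $z=0$ in $B_{1/2}$.
\end{proof}

\section{Proofs of Theorem \ref{t1} and Corollary \ref{cor}}

\begin{proof}[Proof of Theorem \ref{t1}]
Uniqueness in $\Po$ follows from Lemma \ref{lcomp} (ii). For $q\in\I_{a}$ we write $v_{\beta}:=T_{q}u_{q}$. The same lemma gives $\underline{v}_{\beta}\leq v_{\beta}\leq\overline{v}_{\beta}$, and (i) follows from \eqref{bar}.

\textit{Step 1: the interval $\I_{a}$.} If $\beta>\omega(a)$, then $\underline{v}_{\beta}\in\Po$, so $q\in\I_{a}$ by Lemma \ref{lex}. Now let $q\in\I_{a}$ be arbitrary. For $\beta'>0$ and $t>-\min v_{\beta}$,
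\begin{equation}\label{shift}
\cL_{\beta'}(v_{\beta}+t)+a=\frac{(\beta'-\beta)v_{\beta}-\beta t}{v_{\beta}(v_{\beta}+t)}|\nabla v_{\beta}|^{2}.
\end{equation}
If $\beta'>\beta$, take $t=0$. If $\beta'<\beta$ is close to $\beta$, take $t=(\beta'/\beta-1)\max v_{\beta}$. In both cases $v_{\beta}+t$ is a $\beta'$-subsolution in $\Po$. Hence $\I_{a}=(q_{*},1)$ with $\beta_{*}\leq\omega(a)$, which is the upper bound in \eqref{main}. By \eqref{eint}, every $q\in\I_{a}$ satisfies $q\geq c_{p}\theta_{p}(a)$. This gives the lower bound.

\textit{Step 2: stability.} Let $u=u_{q}$. Let $\gamma_{1}$ be the first Neumann eigenvalue of $-\Delta-qau^{q-1}$, with eigenfunction $\varphi>0$. We have
\[
(-\Delta-qau^{q-1})u^{q}=q(1-q)u^{q-2}|\nabla u|^{2}.
\]
Since $u$ is not constant, multiplying by $\varphi$ and integrating gives $\gamma_{1}\int_{\Omega}u^{q}\varphi>0$.

\textit{Step 3: monotonicity and convergence.} Let $\beta'>\beta>\beta_{*}$. The right-hand side of \eqref{shift} is nonnegative for $t=(\beta'/\beta-1)\min v_{\beta}$, and nonpositive for $t=(\beta'/\beta-1)\max v_{\beta}$. By comparison,
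\begin{equation}\label{lip}
\Big(\frac{\beta'}{\beta}-1\Big)\min v_{\beta}\leq v_{\beta'}-v_{\beta}\leq\Big(\frac{\beta'}{\beta}-1\Big)\max v_{\beta}.
\end{equation}
Thus $\beta^{-1}\min v_{\beta}$ is nondecreasing and $\beta^{-1}\max v_{\beta}$ is nonincreasing. Since $v_{\beta}/\beta=u_{q}^{1-q}/q$, this and (i) prove (ii).

As $\beta_{*}>0$, \eqref{lip} shows that $v_{\beta}$ decreases uniformly to some $v_{*}\geq0$ when $\beta\to\beta_{*}^{+}$. Put $u_{*}:=T_{q_{*}}^{-1}v_{*}$. Then $u_{q}\to u_{*}$ and $u_{q}^{q}\to u_{*}^{q_{*}}$ uniformly. By elliptic estimates, $u_{q}\to u_{*}$ in $W^{2,r}(\Omega)$, and $u_{*}$ solves $(P_{a,q_{*}})$. It is nontrivial because $v_{*}\geq\underline{v}_{\beta_{*}}\not\equiv0$. It has a zero in $\Ob$ because $q_{*}\notin\I_{a}$.

\textit{Step 4: $a=0$ a.e.\ in $Z$.} Almost every $x_{0}\in Z\cap\Omega$ is a density point of $Z$ at which
\[
a_{\rho}:=a(x_{0}+\rho\,\cdot)\to a(x_{0})\quad\text{in }L^{r}(B_{2})\text{ as }\rho\to0.
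\]
Fix such a point. By Lemma \ref{lgr}, the functions $U_{\rho}:=\rho^{-\alpha_{*}}u_{*}(x_{0}+\rho\,\cdot)$ are uniformly bounded in $B_{2}$. By interior estimates they are bounded in $\mathcal{C}^{1}(\overline{B_{1}})$. Since $|\{U_{\rho}>0\}\cap B_{1}|\to0$, they tend to zero uniformly in $B_{1}$. That is,
\begin{equation}\label{small}
\sup_{B_{\rho}(x_{0})}u_{*}=o(\rho^{\alpha_{*}}),\qquad\sup_{B_{\rho}(x_{0})}v_{*}=o(\rho^{2}).
\end{equation}

From $-\Delta v_{\beta}\geq a$ we get $-\Delta v_{*}\geq a$ in the sense of distributions. So, for $0\leq\zeta\in\mathcal{C}_{c}^{\infty}(B_{1})$,
\[
\int_{B_{1}}a_{\rho}\zeta\leq-\rho^{-2}\int_{B_{1}}v_{*}(x_{0}+\rho y)\Delta\zeta(y)\,dy\to0.
\]
Hence $a(x_{0})\leq0$.

Suppose that $a(x_{0})=-m<0$. Fix $\overline{q}\in(q_{*},1)$ and take $\eps_{0},C_{0}$ from Lemma \ref{ldc}. By \eqref{small} there is $\rho>0$ such that $B_{\rho}(x_{0})\Subset\Omega$,
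\[
\sup_{B_{\rho}(x_{0})}u_{*}<\eps_{0}\rho^{\alpha_{*}},\quad\text{and}\quad C_{0}\|a_{s}+m\|_{L^{r}(B_{1})}\leq2^{-\overline{\alpha}}\eps_{0}\ \text{ for all }0<s\leq\rho.
\]
By uniform convergence we can fix $q\in(q_{*},\overline{q})$ such that
\begin{equation}\label{iter}
\sup_{B_{s}(x_{0})}u_{q}\leq\eps_{0}s^{\alpha}
\end{equation}
holds for $s=\rho$. Whenever \eqref{iter} holds for some $s\leq\rho$, Lemma \ref{ldc} applies to $s^{-\alpha}u_{q}(x_{0}+s\,\cdot)$ and gives
\[
\sup_{B_{s/2}(x_{0})}u_{q}\leq2^{-\overline{\alpha}}\eps_{0}s^{\alpha}\leq\eps_{0}(s/2)^{\alpha}.
\]
So \eqref{iter} holds for all $s=2^{-k}\rho$, and $u_{q}(x_{0})=0$. This contradicts $u_{q}\in\Po$. Therefore $a(x_{0})=0$, and (iii) is proved.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $a\not\equiv0$ and $\I_{a}\neq\emptyset$, then solutions in $\Po$ are not constant, and \eqref{id} shows that $(H_0)$ holds. By \eqref{main}, $\inf\I_{a}>0$.
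\end{proof}

\section{Proof of Theorem \ref{t2}}

\begin{proof}[Proof of Theorem \ref{t2} (i)]
Fix $0<\beta<\omega$. In view of \eqref{main}, it suffices to find a smooth weight satisfying $(H_0)$ with $\omega(a)=\omega$ and $\beta_{*}(a)\geq\beta$. We shall arrange that there are $\beta$-supersolutions with arbitrarily small minimum.

Take $s_{1}\in(\beta,\omega)$. Choose a nondecreasing $f\in\mathcal{C}^{1}([0,\omega])$, with primitive $F(s):=\int_{0}^{s}f$, such that
\[
f(0)=0,\qquad f<1\text{ in }[0,s_{1}),\qquad f=1\text{ in }[s_{1},\omega],\qquad F(s_{1})>\beta.
\]
For $t>0$ put
\[
E_{t}:=f'+\frac{\beta f^{2}}{F+t}-1.
\]
Since $f^{2}\leq2\|f'\|_{\infty}F$, the functions $E_{t}$ are bounded above uniformly in $t$. Since $f'=0$ and $F>\beta$ in $[s_{1},\omega]$, there is $s_{0}<s_{1}$ such that $E_{t}\leq f'+\beta/F-1\leq0$ in $[s_{0},\omega]$. As $f(s_{0})<1$, there is $M>0$ with
\begin{equation}\label{EM}
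E_{t}\leq M(1-f)\quad\text{in }[0,\omega],\text{ for all }t>0.
\end{equation}

Let $\tau$ be the multiple of the torsion function of $\Omega$ with $\max\tau=1$. Thus $\Delta\tau<0$ in $\Omega$ and $\tau=0$ on $\partial\Omega$. Choose a nondecreasing $g\in\mathcal{C}^{\infty}([0,1])$ such that
\[
g(0)=e^{-M\omega},\qquad g'(0)=0,\qquad g(1)=1,\qquad g''=0\text{ in }\{g\geq e^{-Ms_{1}}\}.
\]
This is possible because $s_{1}<\omega$. Define
\[
\psi:=-\frac{1}{M}\log g(\tau),\qquad a:=-\Delta\psi-|\nabla\psi|^{2}.
\]
Then $\psi$ is smooth, its range is $[0,\omega]$, $\partial_{\nu}\psi=0$, and $-\Delta e^{\psi}=ae^{\psi}$. Also $\int_{\Omega}a<0=\int_{\Omega}ae^{\psi}$, so $(H_0)$ holds. Hence $\mu_{1}(a)=1$, $\phi_{1}$ is a multiple of $e^{\psi}$, and $\omega(a)=\omega$.

In $\{\psi<s_{1}\}$ we have $\Delta e^{-M\psi}=g'(\tau)\Delta\tau\leq0$, that is, $\Delta\psi\geq M|\nabla\psi|^{2}$. Elsewhere $f(\psi)=1$. By \eqref{EM}, it follows that in all of $\Omega$
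\begin{align*}
\cL_{\beta}(F(\psi)+t)+a&=-(1-f(\psi))\Delta\psi+E_{t}(\psi)|\nabla\psi|^{2}\\
&\leq(1-f(\psi))\big(M|\nabla\psi|^{2}-\Delta\psi\big)\leq0.
\end{align*}
If $\beta>\beta_{*}(a)$, Lemma \ref{lcomp} would give $v_{\beta}\leq F(\psi)+t$ for all $t>0$. This is impossible, since $\min F(\psi)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2} (ii)]
Let $\eps_{n}:=|\int_{\Omega}a_{n}|\to0$, and let $J_{t}:=\int_{\Omega}G(w+t)>0$ for $t>0$. Since $\nabla w=0$ in $\{w=0\}$, $J_{t}$ increases to $J$ as $t\to0^{+}$. Lemma \ref{lLV} shows that $J<\infty$. It suffices to prove that $\beta_{*}(a_{n})/\eps_{n}\to1/J$.

For the upper estimate we perturb from $q=0$, following the idea of \cite[Proposition 2.3]{K2}. Fix $t>0$ and let $X_{0}:=\{z\in X:\int_{\Omega}z=0\}$. The map $\Phi(\beta,z):=-\cL_{\beta}(w+t+z)$ is of class $\mathcal{C}^{1}$ from a neighborhood of $(0,0)$ in $\mathbb{R}\times X_{0}$ to $L^{r}(\Omega)$, and $\Phi(0,0)=a_{0}$. Its derivative at this point,
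\[
(\dot{\beta},\dot{z})\mapsto-\Delta\dot{z}-\dot{\beta}\,G(w+t),
\]
is an isomorphism because $J_{t}\neq0$. Hence, for large $n$, $a_{n}=\Phi(\beta_{n}',z_{n})$ with $(\beta_{n}',z_{n})\to(0,0)$. Integrating, we get $\eps_{n}=\beta_{n}'(J_{t}+o(1))$. So $\beta_{n}'>0$, and therefore $\beta_{*}(a_{n})<\beta_{n}'$. Letting $n\to\infty$ and then $t\to0^{+}$, we obtain
\[
\limsup_{n\to\infty}\beta_{*}(a_{n})/\eps_{n}\leq1/J.
\]

For the lower estimate, let $\beta_{n}:=(1+1/n)\beta_{*}(a_{n})\to0$. Let $v_{n}\in X\cap\Po$ solve $\cL_{\beta_{n}}v_{n}+a_{n}=0$. By Proposition \ref{pint} with $p=r$, $G(v_{n})$ is bounded in $L^{r}(\Omega)$. Thus
\[
\Delta(v_{n}-w)=a_{0}-a_{n}-\beta_{n}G(v_{n})\to0\quad\text{in }L^{r}(\Omega),
\]
and $w_{n}:=v_{n}-\min v_{n}\to w$ in $W^{2,r}(\Omega)$ and in $\mathcal{C}^{1}(\Ob)$.

Fix $\delta>0$. In $\{w\geq\delta\}$ we have $G(v_{n})\leq G(w_{n})$, and $G(w_{n})\to G(w)$ uniformly there. For large $n$,
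\[
\{w<\delta\}\subseteq\{w_{n}<2\delta\}\subseteq\{w<3\delta\},
\]
and the middle set is a sublevel set of $v_{n}$. Applying Lemma \ref{lLV} to it, we find
\[
\limsup_{n\to\infty}\int_{\Omega}G(v_{n})\leq J+C\|D^{2}w\|_{L^{r}(\{w<3\delta\})},
\]
with $C$ independent of $\delta$. The last term tends to zero with $\delta$, since $D^{2}w=0$ a.e.\ in $\{w=0\}$. By \eqref{id}, $\limsup\eps_{n}/\beta_{n}\leq J$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2} (iii)]
Fix $q\in(0,1)$. Let $\varphi>0$ be a first Dirichlet eigenfunction of $-\Delta$ in $\Omega$, with eigenvalue $\lambda$. For $0<\eps<1$ put
\[
z_{\eps}:=(\eps^{2}+\varphi^{2})^{1/2}\in X\cap\Po,\qquad b_{\eps}:=-z_{\eps}^{-q}\Delta z_{\eps}.
\]
Then $z_{\eps}$ solves $(P_{b_{\eps},q})$. So the smooth weight $b_{\eps}$ satisfies $(H_0)$ by \eqref{id}, and $q_{*}(b_{\eps})<q$. From
\[
\Delta z_{\eps}=\frac{\varphi\Delta\varphi}{z_{\eps}}+\frac{\eps^{2}|\nabla\varphi|^{2}}{z_{\eps}^{3}}\geq-\lambda z_{\eps}
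\]
we see that $b_{\eps}^{+}$ is bounded uniformly in $\eps$. On the other hand, \eqref{id}, Fatou's lemma and Hopf's lemma give
\[
\liminf_{\eps\to0}\Big|\int_{\Omega}b_{\eps}\Big|=\liminf_{\eps\to0}\,q\int_{\Omega}\frac{|\nabla z_{\eps}|^{2}}{z_{\eps}^{1+q}}\geq q\int_{\Omega}\frac{|\nabla\varphi|^{2}}{\varphi^{1+q}}=\infty.
\]
Hence $\theta_{1}(b_{\eps})\to1$ as $\eps\to0$. Since $q$ is arbitrary, the assertion follows.
\end{proof}

\section{Proof of Theorem \ref{t3}}

\begin{proof}[Proof of Theorem \ref{t3} (i)]
For $\eps>0$, the function $u+\eps\in\Po$ solves $(P_{b,q})$ with $b:=a\,u^{q}(u+\eps)^{-q}$, and $|b|\leq|a|$. Applying \eqref{eint} and letting $\eps\to0$, we obtain
\[
-\int_{\{u>0\}}a\leq\frac{q}{c_{p}}|\Omega|^{1-1/p}\|a\|_{p}=\frac{q}{c_{p}\theta_{p}(a)}\Big|\int_{\Omega}a\Big|.
\]
The conclusion follows from $\int_{\{u=0\}}a^{-}\geq-\int_{\{u=0\}}a=|\int_{\Omega}a|+\int_{\{u>0\}}a$.
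\end{proof}

\begin{proof}[Proof of Theorem \ref{t3} (ii)]
Note that $\Omega_{+}\neq\emptyset$, by $(H_0)$ and $(H_{\pm})$.

\textit{Step 1: the zeros of $u_{*}$.} Let $B\subseteq\Omega_{+}$ be a ball. Then $u_{*}$ is superharmonic in $B$, and $u_{*}\not\equiv0$ there by Theorem \ref{t1} (iii). So $u_{*}>0$ in $B$. The gradient of $u_{*}$ vanishes at every point of $Z$, including those on $\partial\Omega$, because of the Neumann condition. Hopf's lemma then gives $u_{*}>0$ on $\overline{B}$. By $(H_{\pm})$, $Z\subset\Ob\setminus\overline{\Omega_{+}}$. As $a<0$ a.e.\ in the latter set, Theorem \ref{t1} (iii) yields $|Z|=0$.

\textit{Step 2: strict comparison.} Let $q<q_{*}$, let $u$ be a nonnegative solution of $(P_{a,q})$, and put $v:=T_{q}u$. By Lemma \ref{lcomp} (ii), $v\leq v_{\beta'}$ for all $\beta'>\beta_{*}$, so that $v\leq v_{*}$. In $\{v>0\}$,
\[
\cL_{\beta_{*}}v\geq\cL_{\beta}v=-a=\cL_{\beta_{*}}v_{*}.
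\]
By Lemma \ref{lcomp} (i), the set $E:=\{v=v_{*}>0\}$ is relatively open. In $E$ we have $(\beta_{*}-\beta)G(v)=0$, so $v$ is locally constant and $a=0$ a.e.\ there. But $a\neq0$ a.e.\ in the dense open set $\Omega\setminus\partial\Omega_{+}$. Hence $E=\emptyset$. By Step 1, $v<v_{*}$ on the compact set $\overline{\Omega_{+}}$.

\textit{Step 3: $v$ vanishes to a higher order than $v_{*}$.} Let
\[
s:=\frac{1+\beta}{1+\beta_{*}}\in(0,1),\qquad F(t):=t+\eps t^{s},
\]
where $\eps>0$ is so small that $F(v)\leq v_{*}$ on $\overline{\Omega_{+}}$. We claim that
\begin{equation}\label{gain}
F(v)\leq v_{*}\quad\text{on }\Ob.
\end{equation}
For $t>0$ we have $F'\geq1$, $tF''\geq(s-1)F'$ and $tF'\geq sF$. Thus
\[
R(t):=F''-\frac{\beta F'}{t}+\frac{\beta_{*}(F')^{2}}{F}\geq\frac{F'}{t}(s-1-\beta+\beta_{*}s)=0.
\]
The relatively open set $D:=\{F(v)>v_{*}\}$ is contained in $\{v>0\}\setminus\overline{\Omega_{+}}$. In $D$ we therefore have $\cL_{\beta}v=a^{-}$, and
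\[
\cL_{\beta_{*}}F(v)=F'(v)\cL_{\beta}v+R(v)|\nabla v|^{2}\geq a^{-}.
\]
Put $W:=T_{q_{*}}^{-1}F(v)$. Then $D=\{W>u_{*}\}$, and
\[
\Delta(W-u_{*})\geq a^{-}(W^{q_{*}}-u_{*}^{q_{*}})\geq0\ \text{ in }D,\qquad\partial_{\nu}(W-u_{*})=0\ \text{ on }D\cap\partial\Omega.
\]
If $D\neq\emptyset$, the strong maximum principle and Hopf's lemma show that the set of maximum points of $W-u_{*}$ is open and closed in $\Ob$. Then $D=\Ob$, which contradicts $\Omega_{+}\neq\emptyset$. This proves \eqref{gain}.

\textit{Step 4: the dead core.} Take $x_{0}\in Z$. By Lemma \ref{lgr}, $v_{*}\leq C|x-x_{0}|^{2}$ near $x_{0}$. By \eqref{gain}, $v\leq C'|x-x_{0}|^{2/s}$, and so $u(x)=o(|x-x_{0}|^{\alpha})$ as $x\to x_{0}$. Moreover, $a\leq-m<0$ near $x_{0}$ for some constant $m$.

For small $\rho$, choose a ball $B_{\rho}(x_{\rho})\subset\Omega\cap B_{3\rho}(x_{0})$. The functions $\rho^{-\alpha}u(x_{\rho}+\rho\,\cdot)$ tend to zero uniformly in $B_{1}$. Hence, for small $\rho$, Lemma \ref{ldc} applies with $(b+m)^{+}=0$, and $u\equiv0$ in $B_{\rho/2}(x_{\rho})$.
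\end{proof}

\begin{proof}[Proof of Theorem \ref{t3} (iii)]
We construct a periodic weight with a strict subsolution for $\beta_{1}$ and a strict supersolution for $\beta_{2}$, and then compress its periods towards $x=0$.

Let $V_{1}(y):=2+\cos y$, and let $2\kappa>0$ be the mean of $\cL_{\beta_{1}}V_{1}$ over a period. The even periodic function $A:=\kappa-\cL_{\beta_{1}}V_{1}$ has mean $-\kappa$, and $A(0)=\kappa+1$. So $A$ changes sign, and there is an even $2\pi$-periodic $V_{2}$ with $V_{2}''=-A-\kappa$. After adding a large constant to $V_{2}$, we have $V_{2}>0$ and
\begin{equation}\label{per}
\cL_{\beta_{1}}V_{1}+A=\kappa,\qquad\cL_{\beta_{2}}V_{2}+A\leq-\kappa/2\qquad\text{in }\mathbb{R}.
\end{equation}

Let $g\in\mathcal{C}^{\infty}((0,1])$ be positive, with $g(x)=e^{-1/x}$ near $0$ and $g=1$ near $1$. For $k\geq1$ and $i=1,2$ define
\[
y(x):=k\Big(\frac{1}{x}-1\Big),\qquad a(x):=\frac{k^{2}g(x)}{x^{4}}A(y(x)),\qquad w_{i}(x):=g(x)V_{i}(y(x)).
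\]
The functions $a$ and $w_{i}$, as well as all positive powers of $w_{i}$, extend smoothly to $[0,1]$ and vanish to infinite order at $0$. Also $w_{i}'(1)=0$, because $V_{i}$ is even. We have
\[
|g'|\leq Cx^{-2}g,\qquad|g''|\leq Cx^{-4}g,\qquad|y'|=kx^{-2},\qquad|y''|\leq2kx^{-4}.
\]
Differentiating $w_{i}$, we therefore obtain, uniformly in $(0,1]$,
\[
\cL_{\beta_{i}}w_{i}+a=\frac{k^{2}g(x)}{x^{4}}\Big[(\cL_{\beta_{i}}V_{i}+A)(y(x))+O(1/k)\Big].
\]
By \eqref{per}, we can fix $k$ such that $\cL_{\beta_{1}}w_{1}+a\geq0\geq\cL_{\beta_{2}}w_{2}+a$ in $(0,1]$.

For every $t>0$, $w_{2}+t$ is a $\beta_{2}$-supersolution. Integrating, we get $\int_{\Omega}a\leq-\beta_{2}\int_{\Omega}G(w_{2}+t)<0$. Since $a$ changes sign, $(H_0)$ holds. If $q_{2}\in\I_{a}$, Lemma \ref{lcomp} would give $v_{\beta_{2}}(0)\leq t$ for all $t>0$, which is impossible. So $q_{*}(a)\geq q_{2}$.

On the other hand, for every $q\in[q_{1},1)$, $w_{1}$ is a $\beta$-subsolution which is positive in $\Omega$, and $T_{q}^{-1}w_{1}\in X$. Lemma \ref{lex} then provides a positive solution of $(P_{a,q})$.
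\end{proof}

\end{document}
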